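\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{\large \bf Handle decomposition complexity and twisted signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aceto, Daemi, Hom, Lidman and Park that definite fillings of certain sums of Poincar\'e spheres need many handles. The proof applies the twisted signature theorem to a tensor product of $SU(2)$-representations, which are found one at a time.
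\end{abstract}

\section{Introduction}

How many handles are needed to build a four-manifold with a given boundary? When the boundary is an integer homology sphere, its homology gives no information. Aceto, Golla and Lecuona \cite{AGL} used Casson--Gordon signatures to bound the number of handles in a rational homology ball, but their method needs non-trivial characters on the first homology of the boundary. For integer homology spheres, arbitrarily large bounds were obtained by Aceto, Daemi, Hom, Lidman and Park \cite{ADHLP} using instanton Floer homology.

The purpose of this paper is to give a simpler proof of their main theorem. All manifolds are smooth, compact and oriented, and four-manifolds are connected. A four-manifold is {\em definite} if $b^+=0$ or $b^-=0$. As in \cite{ADHLP}, handle decompositions have one 0-handle and no 4-handles. We write $P=\Sigma(2,3,5)$ for the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$ plumbing, and $Y_n=\#_nP$ for $n\geq 1$.

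\begin{theorem-intro}[{\cite[Theorem 1]{ADHLP}}]\label{thm:main}
Let $W$ be a definite four-manifold with boundary $Y_n\mathbin{\#}-Y_n$. If a handle decomposition of $W$ has $m_k$ handles of index $k$, then
\[
m_1\geq n+b_1(W),\qquad m_2\geq n,\qquad m_2+m_3\geq n+b_1(W).
\]
\end{theorem-intro}

Such fillings exist, an example being the homology ball $I\times(Y_n\setminus B^3)$. All three inequalities come from the following statement about fundamental groups.

\begin{theorem-intro}\label{thm:rank}
Let $X$ be a four-manifold with $b^+(X)=0$ whose boundary consists of $n$ copies of $-P$ and $n$ copies of $P$. Then every generating set of $\pi_1(X)$ has at least $n+b_1(X)$ elements.
\end{theorem-intro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Y_n\mathbin{\#}-Y_n$ has an orientation-reversing diffeomorphism, we may assume that $b^+(W)=0$. Attach $2n-1$ three-handles to $W$ along the connected sum spheres. These spheres are null-homologous, so neither $\pi_1$ nor the intersection form changes, and the result is a manifold $X$ as in Theorem~\ref{thm:rank}. The 1-handles generate $\pi_1(W)$, so $m_1\geq n+b_1(W)$. The handle chain complex then gives $m_2\geq m_1-b_1(W)\geq n$ and $m_3\geq b_3(W)$. Finally, $b_3(W)=b_1(W)$ by duality, because $\partial W$ is a homology sphere.
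\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:rank}. Call the copies of $-P$ in $\partial X$ {\em incoming} and the copies of $P$ {\em outgoing}. Cap off all but the $i$-th incoming component with $E_8$ plumbings. A theorem of Daemi \cite{Da} then provides a representation $\alpha_i\colon\pi_1(X)\to SU(2)$ which is non-trivial on that component and trivial on the other incoming ones. We form the single representation
\[
V=\Sym^4\alpha_1\otimes\dots\otimes\Sym^4\alpha_n .
\]
Comparing the Euler characteristic with the signature twisted by $V$ shows that $H^1(X;V)$ is large, and hence that $\pi_1(X)$ needs many generators, provided that a sum of boundary terms has the right sign. The fourth symmetric power is chosen so that this is the case however the $\alpha_i$ restrict to the outgoing components.

\subsection*{Relation to earlier work}

The proof in \cite{ADHLP} shows that a whole $3n$-dimensional family of representations extends over the four-manifold. It computes Daemi's invariant $\Gamma_{Y_n}(2n)$ from a connected sum theorem for filtered equivariant instanton complexes. It then combines a refinement of the cobordism results of \cite{Da} with Morse--Bott perturbations and a compactness argument, identifies the family by its Floer grading, and compares dimensions of real algebraic varieties. None of these steps is needed here. In return, we do not recover the extension theorems of \cite{ADHLP}, or its results on other homology spheres.

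Both proofs rely on \cite{Da}, from which we take only the basic properties of the single number $\Gamma_Y(1)$ listed in Theorem~\ref{thm:daemi}. They are used to produce one non-trivial representation at a time. This qualitative use of instantons goes back to Taubes \cite{Taubes}, Furuta \cite{Furuta} and Fintushel--Stern \cite{FS}, and it does not by itself give a linear bound (Remark~\ref{rmk:log}). The linear bound comes from the signature theorem of Atiyah, Patodi and Singer \cite{APS}. Estimating twisted Betti numbers against twisted signatures is a classical method, used by Casson--Gordon \cite{CG} and Gilmer \cite{Gilmer} and applied to handle numbers in \cite{AGL}; Lemma~\ref{lem:generators} is a standard estimate of this type. What is added here is the representation $V$ and the computation in Proposition~\ref{prop:tensor}.

In a related direction, Daemi, Liu and Miller Eismeier \cite{DLME} recently showed that $Y_n$ has surgery number $n$. Their lower bound is a homology cobordism invariant, so it vanishes on $Y_n\mathbin{\#}-Y_n$.

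\subsection*{Organization}
Section~\ref{sec:signatures} recalls the twisted signature theorem and turns it into a bound on the number of generators of $\pi_1$. The boundary terms in this bound are computed in Section~\ref{sec:poincare}. In Section~\ref{sec:representations} we construct the $\alpha_i$ and prove Theorem~\ref{thm:rank}.

\section{Twisted signatures and fundamental groups}\label{sec:signatures}

We identify a finite-dimensional unitary representation $V$ of a fundamental group with the corresponding local system, and write $h^k(-;V)=\dim_\C H^k(-;V)$. For a four-manifold $X$, let $\chi(X)$ and $\sigma(X)$ be the Euler characteristic and the signature. The twisted signature $\sigma(X;V)$ is the signature of the Hermitian cup product form on the image of $H^2(X,\partial X;V)$ in $H^2(X;V)$.

A closed three-manifold $Y$ with a unitary local system $V$ has an invariant $\rho(Y;V)=\eta_V(Y)-\dim V\cdot\eta(Y)$, where $\eta_V$ and $\eta$ are the eta invariants of the twisted and untwisted odd signature operators. It is additive under direct sums and disjoint unions, and it changes sign with the orientation of $Y$. By \cite[Theorem 2.4]{APS}, every unitary local system $V$ on a four-manifold $X$ satisfies
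\begin{equation}\label{eq:APS}
\sigma(X;V)=\dim V\cdot\sigma(X)-\rho(\partial X;V).
\end{equation}
The boundary term that we need is
\[
c(Y;V)=\frac{h^0(Y;V)-\rho(Y;V)}{\dim V}.
\]
It is additive over the components of $Y$, and it does not change if $V$ is replaced by a direct sum of copies of $V$.

\begin{lemma}\label{lem:generators}
Let $X$ be a four-manifold with non-empty boundary, and suppose that $\pi_1(X)$ is generated by $m$ elements. For every non-zero unitary representation $V$ of $\pi_1(X)$,
\[
2(m-1)\geq-\chi(X)-\sigma(X)-c(\partial X;V).
\]
\end{lemma}

\begin{proof}
Put $d=\dim V$ and $h^k=h^k(X;V)$. The group $H^1(X;V)$ is the space of crossed homomorphisms $\pi_1(X)\to V$ modulo the principal ones. A crossed homomorphism is determined by its values on the $m$ generators, and the principal ones form a space of dimension $d-h^0$. Hence
\[
h^1-h^0\leq(m-1)d.
\]
Duality gives $h^4=0$ and $h^3=h^1(X,\partial X;V)$. From the exact sequence
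\[
0\to H^0(X;V)\to H^0(\partial X;V)\to H^1(X,\partial X;V)\to H^1(X;V)
\]
we get $h^3\leq h^1-h^0+h^0(\partial X;V)$. Since $h^2\geq-\sigma(X;V)$, it follows that
\[
d\,\chi(X)=h^0-h^1+h^2-h^3\geq-2(m-1)d-h^0(\partial X;V)-\sigma(X;V).
\]
Now substitute \eqref{eq:APS} and divide by $d$.
\end{proof}

\section{The boundary term for the Poincar\'e homology sphere}\label{sec:poincare}

Let $G\subset SU(2)$ be the binary icosahedral group, of order $120$. The negative definite $E_8$ plumbing is the minimal resolution of $B^4/G$, so $P=S^3/G$, with $S^3$ oriented as the boundary of the unit ball $B^4\subset\C^2$. Write the eigenvalues of $g\in SU(2)$ as $e^{\pm i\theta_g}$, where $0\leq\theta_g\leq\pi$.

For a spherical space form $S^3/G$, the invariant $\eta_V$ is
\[
-\frac1{|G|}\sum_{g\neq1}\tr_V(g)\cot\frac{\theta_1(g)}2\cot\frac{\theta_2(g)}2,
\]
where $\theta_1(g)$ and $\theta_2(g)$ are the oriented rotation angles of $g$ \cite[Proposition 2.12]{APS}. In our case the angles are $\theta_g$ and $-\theta_g$. Also, $h^0(P;V)$ is the average of $\tr_V$ over $G$. In terms of the normalized character $\phi=\tr_V/\dim V$, we therefore have
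\begin{equation}\label{eq:c}
120\,c(P;V)=1+\sum_{g\neq1}\Big(\phi(g)+\big(1-\phi(g)\big)\cot^2\frac{\theta_g}2\Big).
\end{equation}

Let $U$ be the restriction to $G$ of the five-dimensional representation $\Sym^4\C^2$ of $SU(2)$, whose character is $1+2\cos2\theta_g+2\cos4\theta_g$. The following table lists the elements of $G$; in the last column $j=1,2,3,4$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
\text{order of }g&1&2&4&3&6&5\text{ or }10\\ \hline
\theta_g&0&\pi&\pi/2&2\pi/3&\pi/3&j\pi/5\\
\text{number of elements}&1&1&30&20&20&12\text{ for each }j\\
\tr_U(g)&5&5&1&-1&-1&0\\
\cot^2(\theta_g/2)&&0&1&1/3&3&5\pm2\sqrt5,\ \ 1\pm2/\sqrt5
\end{array}
\]

\begin{lemma}\label{lem:sym}
If $\alpha\colon G\to SU(2)$ is a non-trivial homomorphism, then $\Sym^4\alpha\cong U$.
\end{lemma}

\begin{proof}
The proper normal subgroups of $G$ are $\{1\}$ and $\{\pm1\}$. The quotient $G/\{\pm1\}\cong A_5$ does not embed in $SU(2)$, which has only one element of order two. So $\alpha$ is injective, and preserves orders. The table contains every angle that an element of $SU(2)$ of one of the listed orders can have, and it shows that the trace of such an element on $\Sym^4\C^2$ depends only on its order. Thus $\Sym^4\alpha$ and $U$ have the same character.
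\end{proof}

\begin{prop}\label{prop:tensor}
For every integer $k\geq0$, we have $c(-P;U)+c(P;U^{\otimes k})\leq0$.
\end{prop}

\begin{proof}
The character of $U$ sums to $5+5+30-20-20=0$. Hence $h^0(P;U)=0$, and so $c(-P;U)=-c(P;U)$. It remains to see that $c(P;U^{\otimes k})$ is largest when $k=1$.

Suppose that $k\geq1$, and put $t=(-1/5)^k$. We evaluate \eqref{eq:c} for $\phi=(\tr_U/5)^k$. The $32$ elements of order $1$, $2$ or $4$ contribute $1$ each. Those of order $3$ or $6$ contribute $40t+\frac{200}3(1-t)$ in total, and those of order $5$ or $10$ contribute $12\cdot12=144$. Therefore
\[
c(P;U^{\otimes k})=\frac{91}{45}-\frac29\Big(-\frac15\Big)^k\leq\frac{31}{15},
\]
with equality for $k=1$. For $k=0$ the representation is trivial, and $c(P;\C)=1<\frac{31}{15}$.
\end{proof}

\begin{remark}
The sign of $\rho$ matters in Proposition~\ref{prop:tensor}, so we record an independent check of the conventions. The formula above gives $\eta(P)=\frac1{120}(30+\frac{200}3+144)=\frac{361}{180}$. For a hyperk\"ahler ALE metric on the interior of the $E_8$ plumbing, the Gauss--Bonnet formula gives $\frac13\int p_1=-\frac23(9-\frac1{120})$. Then $\frac13\int p_1-\eta(P)=-8$, which is indeed the signature of the plumbing.
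\end{remark}

\section{Representations on definite cobordisms}\label{sec:representations}

Throughout this section $X$ is as in Theorem~\ref{thm:rank}, and we write
\[
\partial X=-P_1\sqcup\dots\sqcup-P_n\sqcup P_1'\sqcup\dots\sqcup P_n',
\]
where each $P_i$ and each $P'_i$ is a copy of $P$.

\subsection{One representation for each incoming component}

Daemi associates to every integer homology sphere $Y$ a number $\Gamma_Y(1)\in[0,\infty]$. We do not need its definition, only the following properties.

\begin{theorem}[\cite{Da}]\label{thm:daemi}
Let $Y$ and $Y'$ be integer homology spheres.
\begin{itemize}
\item[(i)] The number $\Gamma_Y(1)$ is positive. If it is finite, then it is congruent mod $\Z$ to the Chern--Simons invariant of a flat $SU(2)$ connection on $Y$.
\item[(ii)] Suppose that $\partial Z=-Y\sqcup Y'$, that $b_1(Z)=b^+(Z)=0$, and that $\Gamma_Y(1)$ is finite. Then either $\Gamma_{Y'}(1)<\Gamma_Y(1)$, or some representation $\pi_1(Z)\to SU(2)$ is non-trivial on both $\pi_1(Y)$ and $\pi_1(Y')$.
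\item[(iii)] $\Gamma_P(1)=\frac1{120}$.
\end{itemize}
\end{theorem}

In \cite{Da}, part (i) is contained in Theorem 2 and Proposition 1, part (ii) in Theorem 3, and part (iii) in Theorem 6.

\begin{prop}\label{prop:reps}
For each $i$ there is a representation $\alpha_i\colon\pi_1(X)\to SU(2)$ which is non-trivial on $\pi_1(P_i)$ and trivial on $\pi_1(P_l)$ for all $l\neq i$.
\end{prop}

\begin{proof}
We modify $X$ in three steps. First glue a negative definite $E_8$ plumbing to $P_l$ for each $l\neq i$. Next join $P'_1,\dots,P'_n$ by $n-1$ one-handles, so that they become a single boundary component $Y_n$. Finally, surger interior loops representing a basis of the first rational homology. The first step adds negative definite summands to the intersection form, and the other two change neither $b_2$ nor the signature. The result is thus a four-manifold $Z$ with
\[
\partial Z=-P_i\sqcup Y_n,\qquad b_1(Z)=b^+(Z)=0.
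\]
Surgery on loops replaces the fundamental group by a quotient, so there is a homomorphism $\pi_1(X)\to\pi_1(Z)$ compatible with the inclusions of $P_i$. It kills $\pi_1(P_l)$ for $l\neq i$, because the plumbing is simply connected.

A flat connection on $P$ becomes trivial on the $120$-fold cover $S^3$, so its Chern--Simons invariant lies in $\frac1{120}\Z/\Z$. The same holds on $Y_n$, since Chern--Simons invariants add under connected sum. Parts (i) and (iii) of Theorem~\ref{thm:daemi} now give $\Gamma_{Y_n}(1)\geq\frac1{120}=\Gamma_P(1)$. By part (ii), some representation $\pi_1(Z)\to SU(2)$ is non-trivial on $\pi_1(P_i)$. Let $\alpha_i$ be its pullback to $\pi_1(X)$.
\end{proof}

\begin{remark}\label{rmk:log}
The existence of such representations does not force a group to have anywhere near $n$ generators. The direct product $G^n$ has $n$ representations to $SU(2)$, each non-trivial on exactly one factor, and yet it is generated by $O(\log n)$ elements \cite{Wiegold}.
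\end{remark}

\subsection{The tensor product}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $\alpha_1,\dots,\alpha_n$ from Proposition~\ref{prop:reps}, and let
\[
V=\Sym^4\alpha_1\otimes\dots\otimes\Sym^4\alpha_n,
\]
a unitary representation of $\pi_1(X)$ of dimension $5^n$. By Lemma~\ref{lem:sym}, the restriction of each factor to each boundary component is either trivial or isomorphic to $U$. On $P_i$ exactly one factor is non-trivial, so $V$ restricts to a direct sum of copies of $U$. On $P'_i$ some number $k_i\geq0$ of factors are non-trivial, so $V$ restricts to a direct sum of copies of $U^{\otimes k_i}$. By Proposition~\ref{prop:tensor},
\[
c(\partial X;V)=\sum_{i=1}^n\Big(c(-P;U)+c(P;U^{\otimes k_i})\Big)\leq0.
\]

Since $\partial X$ consists of $2n$ homology spheres, duality shows that $b_3(X)=b_1(X)+2n-1$ and that the intersection form is non-degenerate. As $b^+(X)=0$, we have $\sigma(X)=-b_2(X)$, and so
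\[
\chi(X)+\sigma(X)=2-2n-2b_1(X).
\]
If $\pi_1(X)$ is generated by $m$ elements, Lemma~\ref{lem:generators} now gives $2(m-1)\geq2n+2b_1(X)-2$. That is, $m\geq n+b_1(X)$.
\end{proof}

\end{document}
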